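\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\overline\Omega_{#1}\mathsf{#2}}
\newcommand{\oms}[2]{\Omega^\sigma_{#1}\mathsf{#2}}
\newcommand{\omc}[2]{\Omega^\kappa_{#1}\mathsf{#2}}
\newcommand{\acls}[1]{\langle #1\rangle_\sigma}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\um}{\ensuremath{\mathbf 1}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZV}{\widehat{\mathbb Z}_{\mathsf V}}
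\newcommand{\cA}{\mathcal A}
\let\le\leqslant
\let\ge\geqslant

\title{Letter elimination and the Pin-Reutenauer procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Almeida, Costa and Zeitoun proved that the Pin-Reutenauer procedure
  computes closures of rational languages over the pseudovariety \pv S of all
  finite semigroups, for pure unary signatures containing the canonical
  signature~$\kappa$. We determine exactly for which unary signatures the
  procedure is valid, both for rational languages and for arbitrary rational
  subsets of the free algebra. We do so for \pv S and, more generally, for
  every pseudovariety defined by a restriction on subgroups. In each case the
  criterion is an arithmetic condition on exponents. In particular, the
  procedure is valid for all rational subsets of the free $\kappa$-semigroups
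  over \pv S and over the aperiodic semigroups, which gives analogues of the
  theorems of Hall and of Ribes and Zalesskii. As an application, an arbitrary
  pseudovariety has this strong property for $\kappa$ if and only if it is
  strongly $\kappa$-full. We also show that the equivalence between the
  procedure and fullness fails for some unary signatures, which settles a
  question of the same authors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\noindent\textbf{Context and motivations.}
We study topological closures of rational sets in free algebras of finite
semigroup theory. The interest of such closures comes from a theorem of
\cite{Almeida1999}: two rational languages can be separated by a language
recognized in a pseudovariety \pv V exactly when their closures in the free
pro-\pv V semigroup $\Om XV$ are disjoint. As $\Om XV$ is usually uncountable,
one prefers to work in the subalgebra $\oms XV$ generated by the letters under
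a chosen set $\sigma$ of operations. The usual choice is the signature
$\kappa$, formed by multiplication and the $(\omega-1)$-power.

For the pseudovariety \pv G of finite groups, $\omc XG$ is the free group, and
its profinite topology is well understood. Finitely generated subgroups are
closed by a theorem of \cite{Hall1950}, and so are their finite products by a
theorem of \cite{RZ1993}. Following \cite{PR1991}, one deduces a description
of the closure of every rational subset of the free group.

\medskip\noindent\textbf{The Pin-Reutenauer procedure.}
The description proceeds along a rational expression. Unions present no
difficulty, and the rules for the two other operations read
\begin{align}
  \ol{KL}&=\ol K\,\ol L,\label{eq:product}\\
  \ol{L^+}&=\acls{\ol L},\label{eq:plus}
\end{align}
where closures are taken in $\oms XV$ and $\acls U$ is the $\sigma$-subalgebra
generated by~$U$. In the terminology of \cite{ACZ2016}, the pseudovariety \pv
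V is \emph{$\sigma$-PR} if these rules hold, for every finite alphabet $X$,
whenever $K$ and $L$ are images of rational languages of $X^+$. It is
\emph{strongly $\sigma$-PR} if they hold for all rational subsets of $\oms
XV$. The strong property is the counterpart of the result for free groups. It
allows sets such as $\{a^{\omega-1}b,\,(ba^\omega)^{\omega}\}^+$, in which the
constants are themselves infinite.

\cite{ACZ2014} proved that the pseudovariety \pv A of finite aperiodic
semigroups is $\kappa$-PR, using the normal forms of \cite{McCammond2001}. The
main theorem of \citet[Theorem~3.1]{ACZ2016} is that \pv S is $\sigma$-PR
whenever $\sigma$ is unary, contains $\kappa$, and satisfies a divisibility
condition called purity. For these signatures they deduce that a pseudovariety
is $\sigma$-PR if and only if it is $\sigma$-full in the sense of
\cite{AS2000}, and they ask whether the hypothesis on $\sigma$ can be removed.
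Both results concern rational languages. We know of no earlier proof of the
strong property for \pv S or for~\pv A.

\medskip\noindent\textbf{Contributions.}
Our main result, Theorem~\ref{t:main}, gives necessary and sufficient
conditions for both properties, for every unary signature. It applies to a
class of pseudovarieties that we call saturated. This class includes \pv S,
\pv A and, for every pseudovariety of groups \pv H, the pseudovariety $\ol{\pv
H}$ of finite semigroups whose subgroups lie in~\pv H. The theorem says that
the only obstructions occur over a one-letter alphabet, where they are
questions about one linear equation in the exponents. It has the following
consequences.
\begin{enumerate}[(1)]
\item The pseudovarieties \pv S and \pv A are strongly $\kappa$-PR. More
  precisely, $\ol{\pv H}$ is $\kappa$-PR if and only if it is strongly
  $\kappa$-PR, if and only if \pv H has finite exponent or contains all finite
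  Abelian groups. In these cases, finite products of finitely generated
  subalgebras of the free $\kappa$-semigroup are closed.
\item An arbitrary pseudovariety is strongly $\kappa$-PR if and only if it is
  strongly $\kappa$-full. For pseudovarieties of groups this is
  \cite[Theorem~4.6]{ACZ2016}.
\item The question of \cite{ACZ2016} has a negative answer, and we identify
  the unary signatures for which the equivalence with fullness holds. Purity
  does not suffice for the strong property, and the weak one may hold although
  the $\omega$-power is not expressible.
\item Membership in closures of rational subsets of $\omc XV$ is decidable for
  a saturated \pv V exactly when one can decide which cyclic groups lie in~\pv
  V. This extends the solutions of the $\kappa$-word problem for \pv A by
  \cite{McCammond2001} and for \pv S by \cite{Costa2014}.
\end{enumerate}
We do not treat signatures with operations of higher arity other than
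multiplication.

The proof uses neither normal forms nor the factorization histories of
\cite{ACZ2016}. We replace each block $a^\alpha b$, where $a$ is a fixed
letter and $b$ is any other letter, by a new letter. This is done at the same
time in a given element and in an automaton, and is repeated until the element
becomes a finite word. For words, this substitution is Lazard's elimination
\citep[Chapter~5]{Lothaire1983}. The idea of iterating such replacements
inside a compressed word and an automaton with compressed labels is the
recompression method of \cite{Jez2014}. To carry it over to the profinite
setting we use a variant of the Rees extension of \cite{RA1973}, a
construction whose relation with the pseudovarieties $\ol{\pv H}$ was studied
by \cite{AK2016} and \cite{DW2016}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:exponents} introduces the arithmetic conditions and settles
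the case of automata over one letter. The main theorem is stated and proved in
Section~\ref{sec:main}. Section~\ref{sec:applications} derives the
consequences listed above.

\section{Exponents and automata}
\label{sec:exponents}

Background on profinite semigroups can be found in the books of
\cite{Almeida1995} and \cite{RS2009}. We only fix notation and list the
standard facts that are needed.

\paragraph{Preliminaries.}
Let \pv{Ab} be the pseudovariety of finite Abelian groups.

\begin{definition*}
  A pseudovariety of semigroups \pv V is \emph{saturated} if it contains
  $\ol{\pv V\cap\pv{Ab}}$, that is, if it contains every finite semigroup
  whose subgroups are Abelian and lie in~\pv V.
\end{definition*}

Every $\ol{\pv H}$ is saturated, and so is every pseudovariety containing
$\ol{\pv{Ab}}$. In Sections~\ref{sec:exponents} and~\ref{sec:main} we fix a
saturated pseudovariety \pv V and put $\pv W=\ol{\pv V\cap\pv{Ab}}$. Thus $\pv
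A\subseteq\pv W\subseteq\pv V$.

For a finite alphabet $X$, let $F_X$ be $\Om XV$ with an isolated identity
element $1$ adjoined, and let $F_\emptyset=\{1\}$. The free monoid $X^*$ is a
dense subset of $F_X$ consisting of isolated points, and no product with a
factor outside $X^*$ lies in $X^*$. For $Y\subseteq X$ we view $F_Y$ as a
closed submonoid of~$F_X$. Homomorphisms between monoids preserve the
identity.

\paragraph{The semiring of exponents.}
We write $F_{\{a\}}=\{a^\alpha:\alpha\in E\}$. The rules $a^\alpha
a^\beta=a^{\alpha+\beta}$ and $(a^\alpha)^\beta=a^{\alpha\beta}$ make $E$ a
commutative profinite semiring in which $\NN$ is dense. The elements of
$E\setminus\NN$ are called \emph{infinite}. They form the ring
\[
  \ZV=\varprojlim\{\ZZ/n\ZZ:\ZZ/n\ZZ\in\pv V\},
\]
with zero $\omega$ and identity $\omega+1$, and $\alpha\mapsto\omega+\alpha$
is a retraction $E\to\ZV$ preserving sums and products. A sum is infinite as
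soon as one of its terms is, and the same is true of a product of nonzero
factors. For $\pv V=\pv S$ we have $E=\widehat\NN$ and $\ZV=\widehat\ZZ$. The
finite continuous quotients of $(E,+)$ lie in~\pv W, since their subgroups are
cyclic groups of~\pv V.

For $u\in F_X$, the power $u^\alpha$ is defined for all $\alpha\in E$ and
depends continuously on~$\alpha$. Every $\gamma\ne0$ has a unique predecessor
$\gamma-1$ in $E$, and by continuity
\begin{equation}
  \label{eq:shift}
  (uv)^\gamma=u(vu)^{\gamma-1}v\qquad(u,v\in F_X,\ \gamma\neq0).
\end{equation}

\paragraph{Unary signatures.}
As in \cite{ACZ2016}, a \emph{unary signature} $\sigma$ consists of
multiplication and a nonempty set of powers with exponents in
$\widehat\NN\setminus\NN$, the \emph{$\sigma$-exponents}. The largest unary
signature is denoted by~\um. Fix a unary signature $\sigma$ and put
$F_X^\sigma=\oms XV\cup\{1\}$. For $L\subseteq F_X^\sigma$, the closure $\ol
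L$ is taken in~$F_X^\sigma$.

Let $R$ be the subsemiring of $E$ generated by $\NN$ and the images of the
$\sigma$-exponents. Then $F_{\{a\}}^\sigma=\{a^\rho:\rho\in R\}$, and
$\sigma$-subalgebras are closed under the $\rho$-power for each $\rho\in
R\setminus\{0\}$.

\subsection{Two arithmetic conditions}

Our criteria are the following conditions on the pair $(\pv V,\sigma)$:
\begin{gather}
  (r+dE)\cap R=r+dR\quad\text{for all $r,d\in\NN$ with $d\ge1$;}
  \tag{div}\label{div}\\
  \Bigl(\beta_0+\sum_{i=1}^k\beta_iE\Bigr)\cap R=\beta_0+\sum_{i=1}^k\beta_iR
  \quad\text{for all $k\ge1$ and $\beta_0,\dots,\beta_k\in R$.}
  \tag{lin}\label{lin}
\end{gather}
The inclusions from right to left always hold, and \eqref{lin}
implies~\eqref{div}. For $r=d=1$, condition \eqref{div} becomes
\begin{equation}
  \gamma-1\in R\quad\text{for all $\gamma\in R\setminus\{0\}$.}
  \tag{pred}\label{pred}
\end{equation}
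Both conditions are trivially satisfied when $R=E$. This happens for
$\sigma=\um$. It also happens for every $\sigma$ when $\ZV$ is finite, since
then $\beta+\NN=\ZV$ for each infinite $\beta\in R$.

\begin{Lemma}
  \label{l:natural}
  If \eqref{div} holds, then the equality in \eqref{lin} holds for all
  $\beta_0,\dots,\beta_k\in\NN$.
\end{Lemma}

\begin{proof}
  Let $\alpha=\beta_0+\sum_i\beta_i\varepsilon_i\in R$ with $\varepsilon_i\in
  E$. We may assume that $\beta_1\ne0$. The union of the sets $r+\beta_1E$
  with $0\le r<\beta_1$ is compact and contains $\NN$, so it is $E$. For
  $i\ge2$, write $\varepsilon_i=r_i+\beta_1\delta_i$ with $r_i\in\NN$ and
  $\delta_i\in E$. Then $\alpha\in r+\beta_1E$, where
  $r=\beta_0+\sum_{i\ge2}\beta_ir_i$. By \eqref{div}, $\alpha=r+\beta_1\rho$
  for some $\rho\in R$.
\end{proof}

If $\omega-1\in R$, then $R_\infty=R\setminus\NN$ is a subring of $\ZV$, and
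the two conditions take a more familiar form.

\begin{Prop}
  \label{p:ring}
  \begin{enumerate}[$(a)$]
  \item If $\omega-1\in R$, then \eqref{div} holds if and only if $d\ZV\cap
    R_\infty=dR_\infty$ for all integers $d\ge1$.
  \item Condition \eqref{lin} holds if and only if $\omega-1\in R$ and
    $I\ZV\cap R_\infty=I$ for every finitely generated ideal $I$
    of~$R_\infty$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  $(a)$ An element $r+d\varepsilon$ is infinite exactly when $\varepsilon$ is.
  So \eqref{div} only concerns infinite elements, and $R_\infty$ is invariant
  under subtraction of~$r$.

  $(b)$ Assume \eqref{lin}. If $\ZV$ is finite, then $\omega-1\in E=R$.
  Otherwise, take an infinite $\beta\in R$. By \eqref{pred}, $\beta-1$ lies in
  $(\beta+E)\cap R$, so $\beta-1=\beta+\rho$ with $\rho\in R$. Hence
  $\omega+\rho=\omega-1$. As $\ZV$ is infinite, $\rho$ cannot be in $\NN$, and
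  so $\rho=\omega-1$. Now let $I$ be generated by $\beta_1,\dots,\beta_k$ and
  let $\alpha\in I\ZV\cap R_\infty$. By \eqref{lin},
  $\alpha=\sum_i\beta_i\rho_i$ with $\rho_i\in R$. Therefore
  $\alpha=\sum_i\beta_i(\omega+\rho_i)\in I$.

  Conversely, let $\alpha=\beta_0+\sum_i\beta_i\varepsilon_i\in R$, where we
  may assume that $\beta_1,\dots,\beta_k$ are nonzero. If $\alpha$ is finite,
  then all $\varepsilon_i$ lie in $\NN\subseteq R$. Otherwise, let $I$ be the
  ideal generated by the $\omega+\beta_i$ with $i\ge1$. The element
  $\alpha-(\omega+\beta_0)$ belongs to $I\ZV\cap R_\infty=I$. Thus there are
  $\rho_i\in R_\infty$ such that
  $\alpha=(\omega+\beta_0)+\sum_i(\omega+\beta_i)\rho_i
  =\beta_0+\sum_i\beta_i\rho_i$.
\end{proof}

\subsection{Automata with infinite labels}

An \emph{automaton} $\cA$ over $X$ is a finite directed multigraph whose edges
are labeled by elements of~$F_X^\sigma$. It is \emph{literal} if all labels
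lie in $X\cup\{1\}$. For states $p$ and $q$, let $L_{pq}=L_{pq}(\cA)$ be the
set of labels of paths from $p$ to $q$, the empty path having label~$1$. By
the usual construction, every rational subset of $\oms XV$ is of the form
$L_{pq}$, and the automaton can be taken literal for a rational language.

A family $(Q_{pq})_{p,q}$ of subsets of $F_X^\sigma$ is \emph{stable} for
$\cA$ if:
\begin{enumerate}[$(i)$]
\item $1\in Q_{pp}$, and $Q_{pq}$ contains the label of each edge from $p$
  to~$q$;
\item $Q_{pq}Q_{qr}\subseteq Q_{pr}$;
\item $u^\gamma\in Q_{pp}$ whenever $u\in Q_{pp}$ and $\gamma\in R$.
\end{enumerate}
Let $(P_{pq})=(P_{pq}(\cA))$ be the least stable family. Informally, $P_{pq}$
consists of the labels of paths in which loops may be raised to powers
from~$R$. The family $(\ol{L_{pq}})$ is stable, by continuity of
multiplication and because $u^\gamma$ is a limit of finite powers of~$u$.
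Hence
\begin{equation}
  \label{eq:easy}
  L_{pq}\subseteq P_{pq}\subseteq\ol{L_{pq}}.
\end{equation}
Our aim is to show that the second inclusion is an equality.

\begin{Lemma}
  \label{l:subdivision}
  Assume \eqref{pred}. Let $x,y\in F_X^\sigma$, and replace an edge $p_0\to
  q_0$ labeled $xy$ by two edges $p_0\to r\to q_0$ labeled $x$ and $y$, where
  $r$ is a new state. Then $L_{pq}$ and $P_{pq}$ are unchanged for all old
  states $p,q$.
\end{Lemma}

\begin{proof}
  It is clear that $L_{pq}$ is unchanged and that $P_{pq}$ does not decrease.
  In terms of the old sets $P_{pq}$, put
  \[
    Q_{pq}=P_{pq},\qquad Q_{pr}=P_{pp_0}x,\qquad Q_{rq}=yP_{q_0q},\qquad
    Q_{rr}=\{1\}\cup yP_{q_0p_0}x .
  \]
  It suffices to show that this family is stable for the new automaton.
  Property $(i)$ is immediate, and $(ii)$ follows from $xy\in P_{p_0q_0}$. For
  $(iii)$, let $v\in P_{q_0p_0}$ and $\gamma\in R\setminus\{0\}$. Since
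  $xyv\in P_{p_0p_0}$, formula \eqref{eq:shift} gives
  $(yvx)^\gamma=y\,v(xyv)^{\gamma-1}x\in Q_{rr}$.
\end{proof}

The next lemma is the only place where the arithmetic conditions are used in
full. It rests on the classical decomposition of paths into a short path and
cycles, which also underlies \cite[Proposition~3.8]{ACZ2016}.

\begin{Lemma}
  \label{l:one-letter}
  Let $\cA$ be an automaton over $\{a\}$. Suppose that \eqref{lin} holds, or
  that \eqref{div} holds and $\cA$ is literal. Then $\ol{L_{pq}}=P_{pq}$ for
  all states $p,q$.
\end{Lemma}

\begin{proof}
  Let $n$ be the number of states. Consider a path $\pi$ from $p$ to $q$ of
  length less than $n(n+1)$, with label $a^{\beta_0}$. Let
  $a^{\beta_1},\dots,a^{\beta_k}$ be the labels of the closed paths of length
  at most $n$ based at states visited by~$\pi$. We claim that
  \begin{equation}
    \label{eq:semilinear}
    \{\alpha:a^\alpha\in L_{pq}\}
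    =\bigcup_\pi\,(\beta_0+\beta_1\NN+\dots+\beta_k\NN).
  \end{equation}
  Inserting closed paths in $\pi$ gives the inclusion from right to left. For
  the other one, take a path of length at least $n(n+1)$. At most $n$ of its
  positions are first visits to a state, so it has $n+1$ consecutive positions
  none of which is a first visit. They contain a nonempty closed path of
  length at most $n$, whose removal does not change the set of visited states.
  Repeating this operation proves the claim.

  The union in \eqref{eq:semilinear} is finite, and the closure in $E$ of a
  typical member is $\beta_0+\beta_1E+\dots+\beta_kE$. Let
  $a^\alpha\in\ol{L_{pq}}$. Then $\alpha\in R$ lies in one of these closures.
  By \eqref{lin}, or by Lemma~\ref{l:natural} in the literal case,
  $\alpha=\beta_0+\sum_i\beta_i\rho_i$ with $\rho_i\in R$. Inserting in $\pi$
  the $i$th closed path raised to the power $\rho_i$, for each $i$, shows that
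  $a^\alpha\in P_{pq}$.
\end{proof}

\section{The Pin-Reutenauer procedure over saturated pseudovarieties}
\label{sec:main}

We can now state the main result.

\begin{Thm}
  \label{t:main}
  Let \pv V be a saturated pseudovariety and let $\sigma$ be a unary
  signature.
  \begin{enumerate}[$(a)$]
  \item \pv V is $\sigma$-PR if and only if \eqref{div} holds.
  \item \pv V is strongly $\sigma$-PR if and only if \eqref{lin} holds.
  \end{enumerate}
\end{Thm}

Section~\ref{sec:elimination} describes the elimination of one letter.
Section~\ref{sec:key} iterates it to extend Lemma~\ref{l:one-letter} to all
alphabets. The rules \eqref{eq:product} and \eqref{eq:plus} are deduced in
Section~\ref{sec:rules}, and the converse implications in
Section~\ref{sec:necessity}.

\subsection{Eliminating a letter}
\label{sec:elimination}

The induction is on the size of a straight-line description of an element. A
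\emph{scheme} for $w\in F_X$ is a sequence
$(s_1,\gamma_1),\dots,(s_n,\gamma_n)$, with $n\ge0$ and $\gamma_i\in
R\setminus\NN$, such that:
\begin{itemize}
\item[--] each $s_i$ is a nonempty product of letters and of powers
  $s_j^{\gamma_j}$ with $j<i$;
\item[--] $w$ is a possibly empty product of letters and of powers
  $s_j^{\gamma_j}$ with $j\le n$.
\end{itemize}
An element has a scheme if and only if it lies in $F_X^\sigma$. If $n\ge1$,
then $s_1$ is a nonempty word, and the \emph{size} of the scheme is
$(n,|s_1|)$. The empty scheme has size $(0,0)$. Sizes are ordered
lexicographically.

Fix a letter $a\in X$, and put $B=X\setminus\{a\}$ and $\Gamma=R\times B$. We
regard $\Gamma$ as an alphabet. Since it may be infinite, we define $F_\Gamma$
and $F_\Gamma^\sigma$ as the unions of the monoids $F_Y$ and $F_Y^\sigma$,
respectively, over the finite subsets $Y$ of~$\Gamma$. Let
\[
  \theta\colon F_\Gamma\to F_X,\qquad \theta(\alpha,b)=a^\alpha b,
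\]
be the homomorphism with these values that is continuous on each $F_Y$. It
commutes with powers and maps $F_\Gamma^\sigma$ into~$F_X^\sigma$.

\begin{Lemma}
  \label{l:decomposition}
  Assume \eqref{pred}, and let $w\in F_X^\sigma$. Then
  \[
    w=a^\beta\qquad\text{or}\qquad w=a^\alpha b\,\theta(y)\,a^\beta,
  \]
  with $\alpha,\beta\in R$, $b\in B$ and $y\in F_\Gamma^\sigma$. In
  particular, $w=\theta(z)a^\beta$ with $z\in F_\Gamma^\sigma$ and $\beta\in
  R$. Given a nonempty scheme for $w$ such that $a$ occurs in $s_1$, one can
  choose $z$ with a scheme of smaller size.
\end{Lemma}

\begin{proof}
  For a submonoid $U$ of $F_\Gamma^\sigma$ containing $\Gamma$, put
  \[
    U^\sharp=\{a^\beta:\beta\in R\}\cup
    \{a^\alpha b\,\theta(y)\,a^\beta:\alpha,\beta\in R,\ b\in B,\ y\in U\}.
  \]
  This set contains $X$. It is a submonoid of $F_X$, because
  \[
    a^\alpha b\,\theta(y)\,a^\beta\cdot a^{\alpha'}b'\,\theta(y')\,a^{\beta'}
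    =a^\alpha b\,\theta\bigl(y\,(\beta+\alpha',b')\,y'\bigr)\,a^{\beta'}.
  \]
  Let $(s_i,\gamma_i)_{1\le i\le n}$ be a scheme for $w$. We construct monoids
  $\Gamma^*=U_0\subseteq\dots\subseteq U_n$ such that $s_i^{\gamma_i}\in
  U_i^\sharp$. Once $U_{i-1}$ is constructed, we have $s_i\in U_{i-1}^\sharp$,
  and there are two cases.

  If $s_i=a^\beta$ with $\beta\in R$, then $s_i^{\gamma_i}=a^{\beta\gamma_i}$.
  We put $U_i=U_{i-1}$ and discard the index~$i$.

  Otherwise $s_i=a^\alpha b\,\theta(y)\,a^\beta$ with $y\in U_{i-1}$. Put
  $t_i=y\,(\beta+\alpha,b)\in U_{i-1}$. By \eqref{eq:shift},
  \[
    s_i^{\gamma_i}=a^\alpha b\,\theta\bigl(t_i^{\gamma_i-1}y\bigr)\,a^\beta .
  \]
  By \eqref{pred}, $\gamma_i-1\in R\setminus\NN$. We let $U_i$ be generated by
  $U_{i-1}$ and $t_i^{\gamma_i-1}$.

  At the end, $w\in U_n^\sharp$, which gives the required form of $w$. We take
  $z=1$ or $z=(\alpha,b)y$ accordingly. As $z\in U_n$, the pairs
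  $(t_i,\gamma_i-1)$ for the indices that were not discarded form a scheme for
  $z$, over a finite subset of~$\Gamma$.

  Suppose that $a$ occurs in $s_1$. If $s_1\in a^+$, the index $1$ is
  discarded, and the new scheme has fewer than $n$ pairs. Otherwise
  $s_1=a^{k_1}b_1\cdots a^{k_m}b_ma^k$ with $m\ge1$ and $b_j\in B$. In the
  first step we then choose $y=(k_2,b_2)\cdots(k_m,b_m)$, so that
  $|t_1|=m<|s_1|$. In both cases the size decreases.
\end{proof}

The following lemma says that a finite monoid reading the new letters can be
simulated by one reading the old letters, provided that exponents are only
observed through a finite quotient of~$E$.

\begin{Lemma}
  \label{l:rees}
  Let $\eta\colon(E,+)\to(N,+)$ be a continuous homomorphism onto a finite
  monoid, let $M$ be a monoid in \pv W, and let $\psi\colon N\times B\to M$ be
  a mapping. Let $\hat\psi\colon F_\Gamma\to M$ be the homomorphism,
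  continuous on each $F_Y$, such that
  $\hat\psi(\alpha,b)=\psi(\eta(\alpha),b)$. Then there are a monoid $T\in\pv
  W$, a continuous homomorphism $\Phi\colon F_X\to T$ and a mapping $f\colon
  T\to M\times N$ such that
  \begin{equation}
    \label{eq:simulation}
    f\bigl(\Phi(\theta(x)a^\delta)\bigr)=\bigl(\hat\psi(x),\eta(\delta)\bigr)
    \qquad(x\in F_\Gamma,\ \delta\in E).
  \end{equation}
\end{Lemma}

\begin{proof}
  Let $T$ be the disjoint union of $N$ and $J=N\times B\times M\times N$.
  Extend the operation of $N$ to $T$ by the rules
  \begin{gather*}
    k\cdot(m,b,g,n)=(k+m,b,g,n),\qquad (m,b,g,n)\cdot k=(m,b,g,n+k),\\
    (m,b,g,n)(m',b',g',n')=\bigl(m,\,b,\,g\,\psi(n+m',b')\,g',\,n'\bigr).
  \end{gather*}
  Thus $J$ is a Rees matrix semigroup over $M$, and $N$ acts on its two index
  sets compatibly with the sandwich matrix. Hence $T$ is a monoid.

  A subgroup of $T$ lies in $N$ or in $J$. Let $G\subseteq J$ be a subgroup
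  with identity $(m,b,e,n)$, and put $c=\psi(n+m,b)$. All elements of $G$ have
  the form $(m,b,g,n)$, and sending such an element to $gc$ defines a
  semigroup homomorphism $G\to M$. It is injective, because $g=gce$. As
  $M,N\in\pv W$, it follows that $T\in\pv W$.

  Since $\pv W\subseteq\pv V$, there is a continuous homomorphism $\Phi\colon
  F_X\to T$ with $\Phi(a)=\eta(1)$ and $\Phi(b)=(0,b,1,0)$ for $b\in B$. By
  continuity, $\Phi(a^\alpha)=\eta(\alpha)$ for all $\alpha\in E$. Define
  $f(n)=(1,n)$ and $f(m,b,g,n)=(\psi(m,b)g,n)$. For $x\in\Gamma^*$,
  formula~\eqref{eq:simulation} follows directly from the multiplication
  rules. Both of its sides are continuous in $x$ on each $F_Y$, so it holds in
  general.
\end{proof}

\subsection{A key proposition}
\label{sec:key}

It is convenient to work with a notion of closure that only involves~\pv W.
For $L\subseteq F_X^\sigma$, let $L^\flat$ be the set of all $w\in F_X^\sigma$
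such that $\varphi(w)\in\varphi(L)$ for every continuous homomorphism
$\varphi$ from $F_X$ to a monoid in~\pv W. Clearly $\ol L\subseteq L^\flat$.

We keep the letter $a$ and the notation above. An automaton $\cA$ over $X$ is
\emph{prepared} if each edge is of one of two kinds:
\begin{itemize}
\item[--] an \emph{$a$-edge}, with label $a^\alpha$, where $\alpha\in R$;
\item[--] a \emph{$B$-edge}, with label $b\,\theta(y)$ for some chosen $b\in
  B$ and $y\in F_\Gamma^\sigma$.
\end{itemize}
A literal automaton is prepared, with $y=1$ for every $B$-edge. Under
\eqref{pred}, Lemmas~\ref{l:decomposition} and~\ref{l:subdivision} show that
any automaton can be prepared by subdividing edges, without changing $L_{pq}$
or $P_{pq}$ for the old states.

Let $\cA$ be prepared. For states $p,q$, let $C_{pq}$ be the closure in $E$ of
the set of all $\alpha$ such that $a^\alpha$ labels a path of $a$-edges from
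$p$ to~$q$. Let $w=\theta(z)a^\beta$ with $z\in F_\Gamma^\sigma$ and $\beta\in
R$. Choose a finite set $D\subseteq R$ containing $\beta$ such that, for
$Y=D\times B$, the monoid $F_Y^\sigma$ contains $z$ and the elements $y$ of
all $B$-edges.

The \emph{derived automaton} $\cA'$ over $Y$ has the same states as $\cA$. For
each $B$-edge $r\to q$ with label $b\,\theta(y)$, each state $p$, and each
$\alpha\in D\cap C_{pr}$, it has an edge
\[
  p\xrightarrow{\ (\alpha,b)\,y\ }q .
\]
If $\cA$ is literal, then so is $\cA'$.

\begin{Prop}
  \label{p:key}
  With this notation, the following hold for all states $p,q$.
  \begin{enumerate}[$(a)$]
  \item If $w\in L_{pq}(\cA)^\flat$, then there is a state $r$ such that
    $\beta\in C_{rq}$ and $z\in L_{pr}(\cA')^\flat$.
  \item If $\beta\in C_{rq}$ and $z\in\ol{L_{pr}(\cA')}$ for some state $r$,
    then $w\in\ol{L_{pq}(\cA)}$.
  \end{enumerate}
\end{Prop}

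\begin{proof}
  $(a)$ The set $D$ is finite, and there are finitely many sets $C_{p'q'}$,
  all of them closed. So there is a continuous homomorphism $\eta$ from
  $(E,+)$ onto a finite monoid $N$ that is injective on $D$ and satisfies, for
  all states $p',q'$,
  \begin{equation}
    \label{eq:eta}
    \alpha\in D\ \text{ and }\ \eta(\alpha)\in\eta(C_{p'q'})
    \quad\Longrightarrow\quad\alpha\in C_{p'q'}.
  \end{equation}

  Suppose that no state $r$ has the required properties. Taking a finite
  direct product, we obtain a continuous homomorphism $\varphi$ from $F_Y$ to
  a monoid $M_0\in\pv W$ such that
  \begin{equation}
    \label{eq:separation}
    \varphi(z)\notin\varphi\bigl(L_{pr}(\cA')\bigr)
    \quad\text{for every $r$ with $\beta\in C_{rq}$.}
  \end{equation}
  Let $M\in\pv W$ be $M_0$ with a new zero adjoined. Define $\psi\colon
  N\times B\to M$ by $\psi(\eta(\alpha),b)=\varphi(\alpha,b)$ for $\alpha\in
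  D$, and $\psi(n,b)=0$ for $n\notin\eta(D)$. Take $\hat\psi$ and $\Phi$ as in
  Lemma~\ref{l:rees}. Note that $\hat\psi$ agrees with $\varphi$ on~$F_Y$.

  Since $w\in L_{pq}(\cA)^\flat$, some path of $\cA$ from $p$ to $q$ has a
  label $u$ with $\Phi(u)=\Phi(w)$. Let its successive $B$-edges be $r_i\to
  p_i$, with labels $b_i\theta(y_i)$, for $1\le i\le m$, where $m\ge0$. Put
  $p_0=p$. Grouping the $a$-edges between them, we get
  \[
    u=\theta(x)a^\delta,\qquad x=(\alpha_1,b_1)y_1\cdots(\alpha_m,b_m)y_m,
  \]
  with $\alpha_i\in R\cap C_{p_{i-1}r_i}$ and $\delta\in C_{p_mq}$. By
  \eqref{eq:simulation},
  \[
    \hat\psi(x)=\varphi(z)\ne0\qquad\text{and}\qquad\eta(\delta)=\eta(\beta).
  \]
  The second equality and \eqref{eq:eta} give $\beta\in C_{p_mq}$. The first
  one shows that, for each $i$, there is $\alpha_i'\in D$ with
  $\eta(\alpha_i')=\eta(\alpha_i)$. By \eqref{eq:eta} again, $\alpha_i'\in
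  C_{p_{i-1}r_i}$. Therefore
  \[
    x'=(\alpha'_1,b_1)y_1\cdots(\alpha'_m,b_m)y_m
  \]
  labels a path of $\cA'$ from $p$ to $p_m$. But
  $\varphi(x')=\hat\psi(x')=\hat\psi(x)=\varphi(z)$, which
  contradicts~\eqref{eq:separation}.

  $(b)$ If $\alpha\in R\cap C_{p'q'}$, then $a^\alpha\in\ol{L_{p'q'}(\cA)}$.
  Hence $\theta$ maps the label of each edge $p'\to q'$ of $\cA'$ into
  $\ol{L_{p'q'}(\cA)}$. Since $\theta$ is a continuous homomorphism on $F_Y$,
  we obtain $\theta(z)\in\ol{L_{pr}(\cA)}$. It remains to multiply by
  $a^\beta\in\ol{L_{rq}(\cA)}$.
\end{proof}

\begin{Thm}
  \label{t:paths}
  Let $\cA$ be an automaton over a finite alphabet $X$. Suppose that
  \eqref{lin} holds, or that \eqref{div} holds and $\cA$ is literal. Then
  $L_{pq}^\flat=\ol{L_{pq}}=P_{pq}$ for all states $p,q$.
\end{Thm}

\begin{proof}
  By \eqref{eq:easy}, it suffices to show that every $w\in L_{pq}^\flat$ lies
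  in $P_{pq}$. We argue by induction on the size of a scheme for $w$,
  simultaneously for all alphabets, all automata satisfying the hypothesis,
  and all pairs of states.

  If the scheme is empty, then $w$ is a word. The words of length at most
  $|w|$, together with a zero standing for all longer words, form an aperiodic
  monoid. The natural continuous homomorphism from $F_X$ to this monoid sends
  no element other than $w$ to~$w$. Hence $w\in L_{pq}\subseteq P_{pq}$.

  Otherwise, let $a$ be a letter of $s_1$. By Lemma~\ref{l:decomposition},
  $w=\theta(z)a^\beta$, where $z$ has a smaller scheme. We may assume that
  $\cA$ is prepared. Form $\cA'$, taking $D$ large enough for the scheme of
  $z$ to be written over $Y$. Proposition~\ref{p:key}$(a)$ gives a state $r$
  with $\beta\in C_{rq}$ and $z\in L_{pr}(\cA')^\flat$. By the induction
  hypothesis, $z\in P_{pr}(\cA')$.

  Lemma~\ref{l:one-letter}, applied to the automaton formed by the $a$-edges
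  of $\cA$, shows that
  \begin{equation}
    \label{eq:blocks}
    a^\alpha\in P_{p'q'}(\cA)\quad\text{whenever }\alpha\in R\cap C_{p'q'}.
  \end{equation}
  Thus $\theta$ maps the label of each edge $p'\to q'$ of $\cA'$ into
  $P_{p'q'}(\cA)$. As $\theta$ preserves products and powers, the sets
  $F_Y^\sigma\cap\theta^{-1}(P_{p'q'}(\cA))$ form a stable family for $\cA'$.
  Consequently $\theta(z)\in P_{pr}(\cA)$. By \eqref{eq:blocks} we also have
  $a^\beta\in P_{rq}(\cA)$, and so $w\in P_{pq}(\cA)$.
\end{proof}

\begin{Cor}
  \label{c:flat}
  For every unary signature $\sigma$ and every automaton,
  $L_{pq}^\flat=\ol{L_{pq}}$.
\end{Cor}

\begin{proof}
  Apply Theorem~\ref{t:paths} to the signature \um, which satisfies
  \eqref{lin}, and intersect with~$F_X^\sigma$.
\end{proof}

\subsection{Concatenation and iteration}
\label{sec:rules}

We now prove that the conditions in Theorem~\ref{t:main} are sufficient.

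\begin{Prop}
  \label{p:rules}
  Let $K$ and $L$ be rational subsets of $\oms XV$. Suppose that \eqref{lin}
  holds, or that \eqref{div} holds and $K,L$ are rational languages of $X^+$.
  Then \eqref{eq:product} and \eqref{eq:plus} hold.
\end{Prop}

\begin{proof}
  The inclusions from right to left follow from continuity of multiplication
  and from the fact that every power of an element is a limit of its finite
  powers. In the case of rational languages, we take all automata below to be
  literal, so that Theorem~\ref{t:paths} applies in both cases.

  \smallskip\noindent\textbf{Concatenation.}
  Write $K=L_{i_1f_1}(\cA_1)$ and $L=L_{i_2f_2}(\cA_2)$ for disjoint automata
  $\cA_1,\cA_2$. Let $\cA$ be their union with an extra edge $f_1\to i_2$
  labeled $1$, so that $L_{i_1f_2}(\cA)=KL$. Put
  \[
    Q_{pq}=
    \begin{cases}
      \ol{L_{pq}(\cA_j)}&\text{if $p$ and $q$ both belong to $\cA_j$,}\\
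      \ol{L_{pf_1}(\cA_1)}\;\ol{L_{i_2q}(\cA_2)}
        &\text{if $p$ belongs to $\cA_1$ and $q$ to $\cA_2$,}\\
      \emptyset&\text{otherwise.}
    \end{cases}
  \]
  This family is stable for $\cA$, since the closures form stable families for
  $\cA_1$ and $\cA_2$. By Theorem~\ref{t:paths},
  $\ol{KL}=P_{i_1f_2}(\cA)\subseteq Q_{i_1f_2}=\ol K\,\ol L$.

  \smallskip\noindent\textbf{Iteration.}
  Write $L=L_{if}$ for an automaton $\cA$. Let $\cA^+$ be obtained by adding
  an edge $f\to i$ labeled $1$, so that $L_{if}(\cA^+)=L^+$. Let $U=\acls{\ol
  L}\cup\{1\}$ and, with the sets $L_{pq}$ referring to $\cA$, put
  \[
    Q_{pq}=\ol{L_{pq}}\ \cup\ \ol{L_{pf}}\;U\;\ol{L_{iq}} .
  \]
  We check that this family is stable for $\cA^+$. Property $(i)$ is clear,
  and $(ii)$ follows from $\ol{L_{iq}}\;\ol{L_{qf}}\subseteq\ol L\subseteq U$.
  For $(iii)$, it suffices to consider $xty$ with $x\in\ol{L_{pf}}$, $t\in U$
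  and $y\in\ol{L_{ip}}$. Then $yxt\in U$, and for $\gamma\in R\setminus\{0\}$,
  \eqref{eq:shift} and \eqref{pred} give
  \[
    (xty)^\gamma=x\cdot t(yxt)^{\gamma-1}\cdot y\in Q_{pp}.
  \]
  By Theorem~\ref{t:paths}, we conclude that
  $\ol{L^+}=P_{if}(\cA^+)\subseteq\ol L\cup\ol L\,U\,\ol L\subseteq\acls{\ol L}$.
\end{proof}

\subsection{Necessity of the conditions}
\label{sec:necessity}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
  Suppose that \pv V is strongly $\sigma$-PR. Given $\beta_0,\dots,\beta_k\in
  R$, consider
  \[
    L=a^{\beta_0}(a^{\beta_1})^*\cdots(a^{\beta_k})^*\subseteq F_{\{a\}}^\sigma .
  \]
  By compactness of $E$, the exponents of the elements of $\ol L$ form the set
  $(\beta_0+\sum_i\beta_iE)\cap R$. On the other hand, \eqref{eq:plus} shows
  that the closure of $(a^{\beta_i})^*$ is $\{a^{\beta_i\rho}:\rho\in R\}$.
  Since closure commutes with finite unions, \eqref{eq:product} remains true
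  if $1$ is added to either factor. Hence the same set of exponents equals
  $\beta_0+\sum_i\beta_iR$, which proves~\eqref{lin}.

  If \pv V is only $\sigma$-PR, the same argument applies to $L=a^r(a^d)^*$
  and yields~\eqref{div}. Together with Proposition~\ref{p:rules}, this
  completes the proof.
\end{proof}

\section{Fullness and other applications}
\label{sec:applications}

Let \pv V be any pseudovariety and let $p_{\pv V}\colon\Om XS\to\Om XV$ be the
natural projection. One says that \pv V is \emph{$\sigma$-full} if $p_{\pv
V}(\ol L)=\ol{p_{\pv V}(L)}$ for every finite alphabet $X$ and every rational
language $L\subseteq X^+$, the closures being taken in $\oms XS$ and $\oms XV$
respectively. It is \emph{strongly $\sigma$-full} if the same holds for all
rational subsets $L$ of $\oms XS$. We use two facts from
\citet[Corollary~4.2 and Proposition~4.3]{ACZ2016}, each of which holds both
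as stated and with ``strongly'' inserted throughout:
\begin{enumerate}[(F1)]
\item a $\sigma$-PR pseudovariety is $\sigma$-full;
\item if $\pv V_1\subseteq\pv V_2$ are $\sigma$-full and $\pv V_2$ is
  $\sigma$-PR, then $\pv V_1$ is $\sigma$-PR.
\end{enumerate}

\subsection{Arbitrary unary signatures}

\begin{Cor}
  \label{c:full}
  Let $\sigma$ be a unary signature.
  \begin{enumerate}[$(a)$]
  \item The $\sigma$-PR pseudovarieties are exactly the $\sigma$-full ones if
    and only if $(\pv S,\sigma)$ satisfies~\eqref{div}.
  \item The strongly $\sigma$-PR pseudovarieties are exactly the strongly
    $\sigma$-full ones if and only if $(\pv S,\sigma)$ satisfies~\eqref{lin}.
  \end{enumerate}
\end{Cor}

\begin{proof}
  The pseudovariety \pv S is trivially strongly $\sigma$-full. By (F1) and
  (F2), the two classes in $(a)$ coincide if and only if \pv S is $\sigma$-PR,
  and similarly in $(b)$. Apply Theorem~\ref{t:main}.
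\end{proof}

Let us see how the theorem of \cite{ACZ2016} is recovered. Let $\Delta$ be the
closure of the set of $\sigma$-exponents under adding and subtracting~$1$. The
signature $\sigma$ is \emph{pure} if $d\beta\in\Delta$ implies
$\beta\in\Delta$, for all $d\ge1$ and $\beta\in\widehat\NN$. Suppose that
$\sigma$ is pure and contains $\kappa$, and let $\pv V=\pv S$. Then $R_\infty$
is the subring of $\widehat\ZZ$ generated by $\Delta$. Given $d\ge1$, each
element of $\Delta$ can be written $r+d\beta$ with $r\in\ZZ$ and
$\beta\in\widehat\ZZ$, and purity gives $\beta\in\Delta$. Hence the subring
$\ZZ+dR_\infty$ is all of $R_\infty$. As $\ZZ\cap d\widehat\ZZ=d\ZZ$, it
follows that $R_\infty\cap d\widehat\ZZ=dR_\infty$. So \eqref{div} holds by
Proposition~\ref{p:ring}.

In the following examples $\pv V=\pv S$. We fix a unit $\alpha$ of
$\widehat\ZZ=\prod_p\ZZ_p$ whose $2$-adic component is transcendental. Thus no
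nonzero polynomial of $\ZZ[x]$ vanishes at~$\alpha$.

\begin{Example}
  \label{e:1}
  Let $\sigma_1$ be $\kappa$ together with the $2\alpha$-power, so that
  $R_\infty=\ZZ[2\alpha]$. We have $\alpha\notin R_\infty$, because $x-g(2x)$
  is a nonzero polynomial for every $g\in\ZZ[x]$. Since $\widehat\ZZ$ is
  torsion-free, $a^{2\alpha}$ belongs to $\ol{(a^2)^+}$ but not to $\langle
  a^2\rangle_{\sigma_1}$. Hence \pv S is $\sigma_1$-full but not
  $\sigma_1$-PR. The hypothesis on the signature in
  \cite[Corollary~4.4]{ACZ2016} therefore cannot be dropped.
\end{Example}

\begin{Example}
  \label{e:2}
  Let the $\sigma_2$-exponents be all $\beta\in\widehat\ZZ$ such that
  $d\beta\in\ZZ[\alpha]$ for some $d\ge1$. They form the ring $R_\infty$, and
  $\sigma_2$ is pure and contains $\kappa$. Thus \pv S is $\sigma_2$-PR.
  However, $\alpha^{-1}\notin R_\infty$, since $xg(x)-d\ne0$ for all
  $g\in\ZZ[x]$ and $d\ge1$. So $\alpha R_\infty$ is a proper ideal, whereas
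  $\alpha\widehat\ZZ=\widehat\ZZ$. By Proposition~\ref{p:ring}, \pv S is not
  strongly $\sigma_2$-PR.
\end{Example}

\begin{Example}
  \label{e:3}
  Let the $\sigma_3$-exponents be all $\beta\in\widehat\ZZ$ such that
  $d\beta=g(\alpha)$ for some $d\ge1$ and some nonconstant $g\in\ZZ[x]$ with
  positive leading coefficient. Together with $\NN$ they form a semiring,
  which is therefore $R$. If $r+d\varepsilon$ is a $\sigma_3$-exponent, then
  so is $\varepsilon$. Hence \eqref{div} holds and \pv S is $\sigma_3$-PR,
  although $\omega\notin R$.
\end{Example}

\subsection{The canonical signature}

For a pseudovariety \pv V and an integer $d\ge1$, let $d_{\pv V}$ be the
largest divisor $n$ of $d$ such that $\ZZ/n\ZZ\in\pv V$. Then
$\ZV/d\ZV\cong\ZZ/d_{\pv V}\ZZ$. In particular, for $m\in\ZZ$,
\begin{equation}
  \label{eq:dV}
  \omega+m\in d\ZV\quad\Longleftrightarrow\quad d_{\pv V}\mid m .
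\end{equation}

\begin{Thm}
  \label{t:kappa}
  An arbitrary pseudovariety is strongly $\kappa$-PR if and only if it is
  strongly $\kappa$-full. For a saturated pseudovariety \pv V, the following
  are equivalent:
  \begin{enumerate}[$(1)$]
  \item \pv V is strongly $\kappa$-PR;
  \item \pv V is $\kappa$-PR;
  \item \pv V is strongly $\kappa$-full;
  \item \pv V is $\kappa$-full;
  \item \pv V contains \pv{Ab}, or the groups in \pv V have bounded exponent.
  \end{enumerate}
  In particular, \pv S and \pv A are strongly $\kappa$-PR.
\end{Thm}

\begin{proof}
  Let \pv V be saturated. For $\sigma=\kappa$, the ring $R_\infty$ is the
  image of $\ZZ$ in $\ZV$. If the groups in \pv V have bounded exponent, then
  $\ZV$ is finite, and \eqref{div} and \eqref{lin} both hold. Otherwise
  $R_\infty\cong\ZZ$ has only principal ideals. By Proposition~\ref{p:ring}
  and \eqref{eq:dV}, each of the two conditions then says that $d_{\pv V}=d$
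  for all $d\ge1$, that is, $\pv{Ab}\subseteq\pv V$. Theorem~\ref{t:main} now
  shows that (1), (2) and (5) are equivalent. In particular, $(\pv S,\kappa)$
  satisfies \eqref{lin} and \eqref{div}, and the remaining assertions follow
  from Corollary~\ref{c:full}.
\end{proof}

We obtain semigroup analogues of the theorems of \cite{Hall1950} and
\cite{RZ1993}.

\begin{Cor}
  \label{c:RZ}
  Let \pv V be saturated and satisfy condition $(5)$ of
  Theorem~\ref{t:kappa}. Then every finite product of finitely generated
  $\kappa$-subalgebras of $\omc XV$ is closed in $\omc XV$.
\end{Cor}

\begin{proof}
  For finite sets $K_1,\dots,K_n$, the rules \eqref{eq:product} and
  \eqref{eq:plus} show that $\langle K_1\rangle_\kappa\cdots\langle
  K_n\rangle_\kappa$ is the closure of $K_1^+\cdots K_n^+$.
\end{proof}

Letter elimination also gives an algorithm, even when the Pin-Reutenauer
procedure fails. In the next statement, elements are given by $\kappa$-terms
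and rational sets by rational expressions whose constants are $\kappa$-terms.

\begin{Thm}
  \label{t:decidable}
  Let \pv V be saturated. The following problem is decidable if and only if
  the set $\{n:\ZZ/n\ZZ\in\pv V\}$ is recursive: given a finite alphabet $X$,
  an element $w\in\omc XV$ and a rational set $L\subseteq\omc XV$, decide
  whether $w\in\ol L$. In that case, the $\kappa$-word problem for \pv V is
  decidable.
\end{Thm}

\begin{proof}
  By \eqref{eq:dV}, $a^{\omega+m}\in\ol{(a^n)^+}$ if and only if $n_{\pv V}$
  divides~$m$. An algorithm for the problem therefore computes $n_{\pv V}$,
  and so decides whether $\ZZ/n\ZZ\in\pv V$.

  Conversely, suppose that the set is recursive, so that $d_{\pv V}$ is
  computable from $d$. Here $R=\NN\cup(\omega+\ZZ)$ satisfies \eqref{pred}. We
  represent its elements as $m$ or $\omega+m$, and call $m$ the integer part.
  Equality in $R$ is decidable, since $\ZV$ is either infinite or of a fixed
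  finite order.

  We first show that, for $\alpha\in R$, one can decide whether $\alpha\in
  C_{pq}$ in a prepared automaton. By \eqref{eq:semilinear}, $C_{pq}$ is a
  computable finite union of sets $\beta_0+\beta_1E+\dots+\beta_kE$, where we
  may assume that $\beta_1,\dots,\beta_k\ne0$. If $k=0$, membership is an
  equality test, and if $\alpha\in\NN$, it is a finite search. Otherwise, let
  $m,m_0,\dots,m_k$ be the integer parts of $\alpha,\beta_0,\dots,\beta_k$,
  and let $d=\gcd(m_1,\dots,m_k)$. Membership then amounts to
  $\omega+(m-m_0)\in d\ZV$. This is decided by \eqref{eq:dV} if $d\neq0$, and
  by an equality test if $d=0$.

  Now write $L=L_{pq}(\cA)$, and describe $w$ and the labels of $\cA$ by
  schemes. If the scheme of $w$ is empty, then $w$ is a word, and hence an
  isolated point. We delete the edges whose labels involve an infinite power,
  and test whether $w$ labels a path from $p$ to~$q$.

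  Otherwise we choose a letter $a$ of $s_1$. The proof of
  Lemma~\ref{l:decomposition} is effective, so we can prepare $\cA$ and
  compute $w=\theta(z)a^\beta$, with a smaller scheme for $z$. By the previous
  discussion, we can also compute $\cA'$. By Proposition~\ref{p:key} and
  Corollary~\ref{c:flat}, $w\in\ol L$ if and only if there is a state $r$ with
  $\beta\in C_{rq}$ and $z\in\ol{L_{pr}(\cA')}$. This is tested recursively,
  and the recursion ends because the size of the scheme decreases.

  The word problem is the case in which $L$ is a singleton.
\end{proof}

Table~\ref{tab:summary} collects the main examples. In it, $\pv G_p$ denotes
the pseudovariety of finite $p$-groups.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{llcc}
    \hline
    Pseudovariety & Signature $\sigma$ & $\sigma$-PR & Strongly $\sigma$-PR\\
    \hline
    any $\pv V\supseteq\ol{\pv{Ab}}$, such as \pv S & $\kappa$ & yes & yes\\
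    $\ol{\pv H}$ with \pv H of finite exponent, such as \pv A
      & any unary & yes & yes\\
    any saturated \pv V & \um & yes & yes\\
    $\ol{\pv G_p}$ & $\kappa$ & no & no\\
    \pv S & $\sigma_1$ & no & no\\
    \pv S & $\sigma_2$ or $\sigma_3$ & yes & no\\
    \hline
  \end{tabular}
  \caption{Validity of the procedure in the main examples}
  \label{tab:summary}
\end{table}

\end{document}
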